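\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{i\partial\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title[Isomorphism criteria for analytic discs]{Isomorphism criteria for multiplier algebras of analytic discs attached to the sphere}
\author{Claude}
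\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study restrictions of the Drury--Arveson space to analytic discs attached to the unit sphere, allowing arbitrary self-crossings on the boundary. We prove that two such spaces have isomorphic multiplier algebras if and only if their kernels are equivalent up to an automorphism of the disc. For discs in $\B_2$, and for discs that continue analytically across the boundary, it suffices to compare the kernels on $N$-point sets, where $N$ bounds the multiplicity of the crossings. Mironov's necessary conditions for isomorphism are shown to be sufficient when the tangents at each crossing are linearly independent, and insufficient in general. We also find a continuum of multiplier biholomorphic rational discs in $\B_3$ with mutually non-isomorphic algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The isomorphism problem}
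The Drury--Arveson space $H^2_d$ on the unit ball $\B_d\subset\C^d$, $d<\infty$, has the reproducing kernel $\kappa(u,v)=(1-\ip{u,v})^{-1}$. Let $\M_d$ be its multiplier algebra. A \emph{variety} is the common zero set $V$ of a family of multipliers, and $\M_V=\M_d|_V$. The isomorphism problem asks when $\M_V$ and $\M_W$ are isomorphic algebras. We recall what is known; see \cite{SS} for a survey.
\begin{itemize}
\item For irreducible varieties, every isomorphism is the composition with a \emph{multiplier biholomorphism}: a bijection which, together with its inverse, has multipliers as coordinates \cite{DRS15}.
\item Biholomorphic homogeneous varieties have similar algebras \cite{DRS11,Har12}.
\item For discs, and more generally finite Riemann surfaces, that are $C^2$-embedded up to the boundary, $\M_V=H^\infty(V)$ \cite{APV,ARS,KMS}. One self-crossing on the boundary can destroy this equality \cite{DHS}.
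\item Multiplier biholomorphic varieties may have non-isomorphic algebras if they are discrete, or if $d=\infty$. The case of finitely many irreducible components in a finite-dimensional ball was left open in \cite{DHS}; see also \cite{Mir}.
\item Algebras of noncommutative varieties are classified by the bi-Lipschitz geometry of similarity envelopes, which consist of matrix tuples of all sizes \cite{SSS,SSSS}.
\end{itemize}

\subsection{Analytic discs}\label{ss:discs}
\begin{definition}
An \emph{embedding map} is an injective holomorphic immersion $f:\D\to\B_d$ that extends to a $C^2$ map on $\overline\D$ with $|f|=1$ on $\T$. A \emph{self-crossing} is a point of the sphere with more than one preimage, and its \emph{multiplicity} is the number of preimages.
\end{definition}
We do not assume that $f(\D)$ is a variety. By \cite[Corollary 3.2]{DHS},
\[
A_f(\xi)=\ip{\xi f'(\xi),f(\xi)}>0,\qquad \xi\in\T .
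\]
So $f$ is an immersion of $\overline\D$ and the multiplicities are bounded. There may still be infinitely many self-crossings, with contact of infinite order.

Let $\cH_f=\{H\circ f:H\in H^2_d\}$, the space on $\D$ with kernel $\kappa^f(z,z')=\kappa(f(z),f(z'))$. By the Pick property \cite{AM}, its multiplier algebra is $\M_f=\{\Phi\circ f:\Phi\in\M_d\}$ with the quotient norm. We write $d_f(z,z')$ for the pseudohyperbolic distance between $f(z)$ and $f(z')$. It equals $\sup\{|\varphi(z')|:\|\varphi\|_{\M_f}\le1,\ \varphi(z)=0\}$.

The next two theorems were proved for embedding maps $f,g$ whose images are varieties. The second, due to Mironov, is our starting point.

\begin{known}[{\cite[Section 2]{DHS}, \cite[Theorem 2]{Mir}}]\label{A}
Every algebra isomorphism $\M_g\to\M_f$ has the form $\varphi\mapsto\varphi\circ\mu$ for an automorphism $\mu$ of $\D$. In that case $\M_f=\M_{g\circ\mu}$.
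\end{known}

\begin{known}[{\cite[Theorems 1 and 3]{Mir}}]\label{B}
If $\M_f=\M_g$, then for all $\xi,\zeta\in\T$
\begin{equation}\label{mir}
f(\xi)=f(\zeta)\iff g(\xi)=g(\zeta),\quad\text{and in this case}\quad
\frac{A_f(\xi)}{A_f(\zeta)}=\frac{A_g(\xi)}{A_g(\zeta)} .
\end{equation}
\end{known}

Our main result gives a condition that is both necessary and sufficient, with no restriction on the discs. For kernels, $k\le l$ means that $l-k$ is positive semidefinite.

\begin{restatable}{thm}{ThmOne}\label{t1}
The image of every embedding map is a variety. For any two embedding maps, $\M_f=\M_g$ if and only if $\cH_f=\cH_g$. Consequently, $\M_f\cong\M_g$ algebraically if and only if
\[
C^{-1}\kappa^f\le\kappa^{g\circ\mu}\le C\kappa^f
\]
for some automorphism $\mu$ of $\D$ and some $C>0$. Every algebra isomorphism is implemented by a similarity, and so is completely bounded.
\end{restatable}

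The first assertion settles a point raised in \cite[Section 1.3]{Mir}, and makes Theorems \ref{A} and \ref{B} available for all embedding maps.

\subsection{Finite tests and examples}\label{ss:tests}
For two large classes of discs, matrices of one fixed size decide the question.

\begin{restatable}{thm}{ThmTwo}\label{t2}
Let $N\ge2$, and let $f,g$ be embedding maps whose self-crossings have multiplicity at most $N$. Suppose that each of them either takes values in $\B_2$ or extends holomorphically to a neighbourhood of $\overline\D$. Then $\M_f=\M_g$ if and only if there is $C>0$ such that
\[
C^{-1}\big[\kappa^f(z_i,z_j)\big]\le\big[\kappa^g(z_i,z_j)\big]\le C\big[\kappa^f(z_i,z_j)\big]\qquad\text{for all }z_1,\dots,z_N\in\D .
\]
For $N=2$ this holds if and only if $d_f\asymp d_g$.
\end{restatable}

Thus two discs in $\B_2$ with only double points have isomorphic algebras exactly when there is a bi-Lipschitz biholomorphism between them. The necessity of this condition is due to Davidson, Hartz and Shalit \cite{DHS}.

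Mironov asked whether the converse of Theorem \ref{B} holds. Call $f$ \emph{transverse} if, for every self-crossing $p$, the vectors $f'(\xi)$, $\xi\in f^{-1}(p)$, are linearly independent over $\C$.

\begin{restatable}{thm}{ThmThree}\label{t3}
For transverse embedding maps $f$ and $g$, we have $\M_f=\M_g$ if and only if \eqref{mir} holds.
\end{restatable}

Since $A_{f\circ\mu}=|\mu'|\,A_f\circ\mu$, a double point can be normalized so that $f(1)=f(-1)$ and $A_f(1)=A_f(-1)$. This gives the following corollary, whose second part answers another question from \cite{Mir}.

\begin{cor}
All transverse discs whose only self-crossing is one double point have isomorphic multiplier algebras. With $b_r(z)=(z-r)/(1-rz)$, the maps $2^{-1/2}(b_r^2,b_{-r}^2)$, $0<r<1$, all have the same multiplier algebra.
\end{cor}

The additional hypotheses in Theorems \ref{t2} and \ref{t3} cannot be dropped.

\begin{restatable}{thm}{ThmFour}\label{t4}
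\begin{enumerate}
\item[(a)] There is a continuum of embedding maps into $\B_2$ with mutually non-isomorphic algebras, each having $f(1)=f(-1)$ as its only self-crossing, of multiplicity two, and satisfying $A_f(1)=A_f(-1)$.
\item[(b)] There are embedding maps $f,g$ into $\B_3$, of class $C^\infty(\overline\D)$ and each with a single double point, such that $d_f\asymp d_g$ but $\M_f\not\cong\M_g$.
\item[(c)] There is a continuum of rational embedding maps into $\B_3$ whose images are mutually multiplier biholomorphic and whose algebras are mutually non-isomorphic.
\end{enumerate}
\end{restatable}

Part (a) disproves the converse of Theorem \ref{B} in general, and part (c) settles the case left open in \cite{DHS}. For discs not covered by Theorems \ref{t2} and \ref{t3} we obtain no finite test, only the criterion of Theorem \ref{t1}.

\subsection{Organization of the paper}
Section \ref{s2} establishes an extension theorem from hyperbolic neighbourhoods of a disc (Theorem \ref{tube}) and deduces Theorem \ref{t1} from it. Section \ref{s3} contains the proofs of the results of Subsection \ref{ss:tests}.

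\section{Analytic discs}\label{s2}

Fix an embedding map $f$ and put $V=f(\D)$. Appending a zero coordinate does not change $\cH_f$, so we assume $d\ge2$.

\subsection{Tubes around a disc}
Put $\delta(u)=1-|u|^2$. Differentials and forms on $\B_d$ are measured in the invariant metric $\omega=\dd\log(1/\delta)$. Its distance $\beta$ is normalized by
\[
\cosh^2\beta(u,v)=\frac{|1-\ip{u,v}|^2}{\delta(u)\delta(v)},
\]
so that $\tanh\beta$ is the pseudohyperbolic distance. We write $B(u,r)$ for its balls and $d\tau=\delta^{-d-1}d\mathrm{vol}$, where $\mathrm{vol}(\B_d)=1$. The quantity $D=|1-\ip{u,v}|$ has the following standard properties \cite{Zhu}: $\delta(u)\le2D$; $|u-v|^2\le2D$; $\sqrt D$ satisfies the triangle inequality; and $D$ changes by a bounded factor when $u$ moves a bounded $\beta$-distance.

Taylor's formula at $\xi=z'/|z'|$ gives
\begin{equation}\label{taylor}
1-\ip{f(z),f(z')}=A_f(\xi)(1-z\bar z')+O(|1-z\bar z'|^2).
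\end{equation}
Hence $\delta(f(z))\asymp1-|z|$. There is also $\e_0>0$ such that, for $|z-z'|\le\e_0$,
\begin{equation}\label{local}
\begin{aligned}
|1-\ip{f(z),f(z')}|&\asymp|1-z\bar z'|,\\
|\ip{f(z')-f(z),f(z)}|&\asymp|z-z'|\quad\text{if }1-|z|\le\e_0 .
\end{aligned}
\end{equation}
Cover $\D$ by finitely many sets of diameter $\e_0$ and use the triangle inequality for $\sqrt D$. We find that
\begin{equation}\label{boxes}
\{z:|1-\ip{u,f(z)}|\le s\}\text{ lies in boundedly many Carleson boxes of side }O(s).
\end{equation}
For a dyadic arc $I\subset\T$ of normalized length $|I|$, let $z_I$ be the point on the radius to its midpoint with $1-|z_I|=|I|$. By \eqref{boxes}, the balls $B(f(z_I),r)$ have bounded overlap for each fixed $r$.

Let $S$ be either $V$ or $V\cup\{a_0\}$, where $a_0\in\B_d\setminus V$. The \emph{tube} of radius $r$ is $T_r=\{u:\beta(u,S)<r\}$. It is covered by the balls $B(f(z_I),r')$ when $r'$ is large. Let $\X_r$ be the space of holomorphic functions on $T_r$ with
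\[
\|H\|_r^2=\int_{T_r}\big(|dH|^2+\delta^2|H|^2\big)\,\delta\,d\tau<\infty .
\]

\begin{lem}\label{geom}
Let $r>0$.
\begin{enumerate}
\item[(a)] The kernel $\delta(u)\delta(v)|1-\ip{u,v}|^{-2}$ defines a bounded operator on $L^2(T_r,\tau)$.
\item[(b)] There is $R$ such that $4\delta(v)\le|1-\ip{u,v}|$ for all $u\in T_r$ and $v\notin T_R$.
\item[(c)] For every $R$, two points of $V$ at distance at most $R$ can be joined in $T_r$ by a path of length at most $C(r,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Summing \eqref{boxes} over $s=2^k\delta(u)$ gives
\[
\int_{T_r}\frac{\delta(v)^{3/2}\,d\tau(v)}{|1-\ip{u,v}|^2}\lesssim\int_\D\frac{(1-|z|)^{-1/2}\,dA(z)}{|1-\ip{u,f(z)}|^2}\lesssim\delta(u)^{-1/2}.
\]
Now apply Schur's test with the function $\delta^{1/2}$.

(b) Suppose $|1-\ip{u,v}|<4\delta(v)$, and take $f(z)$ at bounded distance from $u$. Then $1-|z|\lesssim|1-\ip{f(z),v}|\lesssim\delta(v)$. Let $z'$ lie on the radius through $z$, with $1-|z'|=\delta(v)$. Then $|1-\ip{f(z'),v}|\lesssim\delta(v)\asymp\delta(f(z'))$, so $\beta(v,f(z'))$ is bounded.

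(c) Let the points be $f(z),f(z')$, and put $\xi=z/|z|$, $\xi'=z'/|z'|$. By compactness we may assume that $t=1-|z|\asymp1-|z'|$ is small. We have $|1-\ip{f(\xi),f(\xi')}|\le Ct$, so $|f(\xi)-f(\xi')|\lesssim\sqrt t$. For a fixed $L$ put $a=f\big((1-Lt/A_f(\xi))\xi\big)$, and define $a'$ from $\xi'$ in the same way. As $t\to0$, both $\delta(a)$ and $\delta(a')$ are $2Lt+o(t)$, and
\[
1-\ip{a,a'}=1-\ip{f(\xi),f(\xi')}+2Lt+o(t).
\]
Thus $\beta(a,a')<r$ if $L$ is large and $t$ is small. Follow the images of the two radii to $a$ and $a'$, and join these points by a geodesic.
\end{proof}

\begin{lem}\label{restr}
For every $r$ and every $H\in H^2_d$ we have $\|H\|_r\lesssim\|H\|_{H^2_d}$ and
\begin{equation}\label{square}
\sum_I|I|\sup_{B(f(z_I),r)}|dH|^2\lesssim\|H\|^2_{H^2_d}.
\end{equation}
In particular, $\cH_f$ is contained in the Hardy space $H^2$.
\end{lem}
\begin{proof}
An $\omega$-unit vector $X$ at $u$ has Euclidean length at most $\sqrt{\delta(u)}$, and $|\ip{X,u}|\le\delta(u)$. Therefore
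\begin{equation}\label{vector}
|\ip{X,v}|\lesssim\big(\delta(u)\,|1-\ip{u,v}|\big)^{1/2}.
\end{equation}
For a field $X$ of unit vectors it follows that
\[
|X_u\bar X_v\kappa(u,v)|\lesssim\sqrt{\delta(u)\delta(v)}\,|1-\ip{u,v}|^{-2}.
\]
By Lemma \ref{geom}(a) and duality, $H\mapsto\sqrt\delta\,XH$ is bounded from $H^2_d$ to $L^2(T_r,\tau)$. Sum over an orthonormal frame. The lower order term is controlled because $|H|^2\le\|H\|^2/\delta$ and $\int_{T_r}\delta^2d\tau<\infty$. The sub-mean value inequality and bounded overlap give \eqref{square}. The last assertion follows from \eqref{square} and the Littlewood--Paley formula.
\end{proof}

\subsection{Extension from a tube}
\begin{thm}\label{tube}
For every $r>0$ and every $H\in\X_r$ there is a function in $H^2_d$ that agrees with $H$ on $S$.
\end{thm}

We first enlarge the tube by solving a $\db$-equation with a singular weight, a familiar method in interpolation problems (see, e.g., \cite{BO}). We then approximate and iterate.

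\begin{lem}\label{weight}
Let $R>0$ and $0<\eta<1$. There are a continuous function $\Theta:\B_d\to[-\infty,0]$ and numbers $c_0,R'$ such that the following hold, with $\Omega_c=\{\Theta<-c\}$.
\begin{enumerate}
\item[(a)] $T_R\subset\Omega_{c_0}\subset T_{R'}$. For $c\ge c_0$, the set $\Omega_c$ is pseudoconvex and $\dd\Theta\ge(1-\eta)\omega$ on it.
\item[(b)] $\Theta$ is bounded outside each tube, and each $\Omega_c$ contains a tube.
\item[(c)] $e^{\Theta}\asymp\beta(\cdot,V)^2$ near each point of $V$, and $e^\Theta\asymp|u-a_0|^4$ near $a_0$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Feet.} Choose a smooth map $n:\D\to\C^d$ with $\ip{f'(z),n(z)}=1$, such that $n(z)$ is a multiple of $f(z)$ for $z$ near $\T$. Call $z$ a \emph{foot} of $u\in\B_d$ if $u-f(z)\perp n(z)$, and put
\[
\sigma=\log\frac{|u-f(z)|^2}{\delta(u)} .
\]
For a foot near $\T$ we have $\delta(f(z))=\delta(u)+|u-f(z)|^2$, and hence $e^\sigma=\sinh^2\beta(u,f(z))$. Two such feet of $u$ satisfy
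\[
\ip{f(z')-f(z),f(z)}=\ip{u-f(z'),f(z')-f(z)}=O\big(|z-z'|\sqrt{1-|z'|}\big).
\]
By \eqref{local} they coincide or are more than $\e_0$ apart. So there is a fixed neighbourhood of $\T$ in which every $u$ has at most $N_0$ feet, with $N_0$ depending only on $f$.

\emph{Rescaling.} Let $z_0$ be near $\T$, and put $\xi=z_0/|z_0|$ and $t=\delta(f(z_0))$. Rotate so that $f(z_0)=(|f(z_0)|,0)$, and write
\begin{equation}\label{scale}
u=f(z_0)+(-tx,\sqrt t\,w),\qquad z=z_0-t\lambda\xi/A_f(\xi),
\end{equation}
where $x,\lambda\in\C$ and $w\in\C^{d-1}$. The following limits as $t\to0$ hold locally uniformly with all derivatives, and uniformly in $\xi$. First, $\delta/t\to1+2\Re x-|w|^2$, and a ball of fixed radius about $f(z_0)$ stays in a compact subset of the domain where this limit is positive. Second, for $\Re\lambda>-1/2$ the coordinates of $f(z)$ are holomorphic in $\lambda$ and tend to $(\lambda,0)$. So this part of $V$ is a graph $w=\gamma(x)$ with $\gamma\to0$. Third, $t^{-1}\ip{u-f(z),f(z)}\to\lambda-x$. By the implicit function theorem, $u$ has a foot $z(u)$ that depends smoothly on $u$, with $\lambda\to x$.

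Put $G=w-\gamma(x)$. Integrating $dG$ along a segment expresses $G(u)$ as the image of $u-f(z(u))$ under a complex-linear map that depends smoothly on $u$. In the coordinates \eqref{scale} this map tends to $(x,w)\mapsto w$, and the hyperplane $n(z(u))^\perp$ tends to $\{x=0\}$. Inverting the map on this hyperplane, we get
\[
t^{-1}|u-f(z(u))|^2=\ip{\mathbf h(u)G(u),G(u)}
\]
with positive matrices $\mathbf h\to I$ in $C^2$. For holomorphic $G$, the current $\dd\log\ip{\mathbf hG,G}$ is bounded below by minus the norm of the curvature of $\mathbf h$, which tends to zero. Also $\sigma=\log|w|^2+\log(t/\delta)+o(1)$ in $C^1$ away from $w=0$, where $|\partial\log\delta|\le1$ and $|\partial\log|w|^2|\le\sqrt{\delta/t}/|w|$. Take $z_0$ to be the foot itself. We conclude that, for each $L$, all feet with $\sigma\le L+1$ that are close enough to $\T$ depend smoothly on $u$ and satisfy
\begin{equation}\label{sigma}
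\dd\sigma\ge(1-\eta/2)\,\omega,\qquad i\partial\sigma\wedge\db\sigma\le9\omega\ \text{ where }\sigma\ge0 .
\end{equation}
If $z$ lies in a compact subset of $\D$ and $u$ is close to $f(z)$, the same argument without rescaling gives smooth dependence, $\dd\sigma\ge-C\omega$, and $e^\sigma\asymp\beta(u,V)^2$. Finally, rescaling at a nearest point of $V$ shows that every $u\in T_R$ near the sphere has a foot near $\T$ with
\begin{equation}\label{foot}
e^\sigma\le C_R\,\beta(u,V)^2 .
\end{equation}

\emph{The weight.} Choose $\ell>0$ and a smooth function $\theta$ on $\mathbb R$ such that $\theta=0$ on $[0,\infty)$, $0\le\theta'\le1$, $\theta'=1$ on $(-\infty,-\ell]$, and $|\theta''|\le\eta/(18N_0)$. Put $c_0=N_0\ell+4$. Choose $L\ge\ell$ so large that \eqref{foot} implies $\theta(\sigma-L)<-c_0$ for $u\in T_R$ near the sphere. Then choose $0\le b\in C_c^\infty(\D)$ so large that the conclusions above apply to all feet with $\sigma+b(z)\le L+1$. Define
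\[
\Theta_0(u)=\sum_{z\text{ a foot of }u}\theta\big(\sigma+b(z)-L\big).
\]
If $a_0$ is present, add a nonpositive compactly supported function that is smooth off $a_0$ and equals $4\log|u-a_0|$ near $a_0$.

A nonzero term forces $\beta(u,f(z))$ to be bounded. So the sum is locally finite and vanishes outside a tube. On compact sets $\dd\Theta_0\ge-C\omega$. Outside a suitable compact set, \eqref{sigma} gives $\dd\Theta_0\ge-\eta\omega/2$. There it also gives $\dd\Theta_0\ge(1-\eta)\omega$ wherever $\Theta_0<-N_0\ell$, because some term then has $\theta'=1$.

Set $\Theta=\Theta_0-\Lambda\sqrt\delta$, and note that $\dd(-\sqrt\delta)\ge\frac14\sqrt\delta\,\omega$. On $\Omega_{c_0}$ either $\Theta_0<-N_0\ell$ or $\Lambda\sqrt\delta>4$. For large $\Lambda$ we therefore obtain the inclusions and the Hessian bound in (a). The function $\max\{-\log(-c-\Theta),-\log\delta\}$ is a plurisubharmonic exhaustion of $\Omega_c$. Parts (b) and (c) follow from the formulas for $e^\sigma$ and from \eqref{foot}.
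\end{proof}

We use Berndtsson's form of the Donnelly--Fefferman estimate \cite{Ber,Blo}. Let $\Omega$ be pseudoconvex, $\phi$ plurisubharmonic, and $\psi$ smooth and strictly plurisubharmonic with $i\partial\psi\wedge\db\psi\le\dd\psi$. Let $0<s<1$. Then for every $\db$-closed $(0,1)$-form $\alpha$ for which the right side below is finite, there is a solution of $\db U=\alpha$ with
\begin{equation}\label{DF}
\int_\Omega|U|^2e^{s\psi-\phi}\,d\mathrm{vol}\le C_s\int_\Omega|\alpha|^2_{\dd\psi}\,e^{s\psi-\phi}\,d\mathrm{vol}.
\end{equation}

\begin{lem}\label{glue}
In the setting of Lemma \ref{weight}, let $K(1-\eta)>d-1$, $c\ge c_0$ and $T_{2r}\subset\Omega_c$. Suppose that $G\in C^\infty(\Omega_c)$ and
\[
\mathcal E=\int_{\Omega_c}\big(|dG|^2+\delta^2|G|^2+|\db G|^2e^{-K\Theta}\big)\,\delta\,d\tau<\infty .
\]
Then some $H\in\X_r$ agrees with $G$ on $S$ and satisfies $\|H\|_r^2\lesssim\mathcal E$.
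\end{lem}
\begin{proof}
Take $\psi=\log(1/\delta)$ and $\phi=K\Theta-(d-s)\psi$, which is plurisubharmonic for $s$ close to $1$. By \eqref{DF} there is $U$ with $\db U=\db G$ and $\int|U|^2e^{-K\Theta}\delta\,d\tau\lesssim\mathcal E$. The function $H=G-U$ is holomorphic, so $U$ is continuous. It vanishes on $S$, since $e^{-K\Theta}$ is not integrable near any point of $S$. The Cauchy and Poincar\'e inequalities give
\[
|dH(u)|^2\lesssim\int_{B(u,r)}(|dG|^2+|U|^2)\,d\tau,\qquad u\in T_r .
\]
Integrate this and use $\Theta\le0$.
\end{proof}

\begin{lem}\label{runge}
If $0\in T_r$, there is $R>r$ with the following property. For every $\e>0$ there is a bounded operator $P:\X_R\to H^2_d$ such that $\|H-PH\|_r\le\e\|H\|_R$.
\end{lem}
\begin{proof}
Let $R-2$ be the radius given by Lemma \ref{geom}(b). Take a smooth cutoff $\chi$ that is supported in $T_{R-1}$, equals $1$ on $T_{R-2}$, and has $|d\chi|\lesssim1$. Put $\mathcal R=\sum v_j\partial/\partial v_j$ and $G=H+\mathcal RH$. Then $\int_{T_R}|G|^2\delta^3d\tau\lesssim\|H\|^2_R$. In particular, $G$ and its derivatives grow at most like powers of $1/\delta$ on $T_{R-1}$. For large integers $m$ define
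\[
G_m(u)=\binom{m-1}{d}\int\chi(v)G(v)\,e(u,v)^m\,d\tau(v),\qquad e(u,v)=\frac{\delta(v)}{1-\ip{u,v}} .
\]
The divergence theorem gives $\int(\bar{\mathcal R}+d)(\chi G\delta^{-d}e^m)\,d\mathrm{vol}=0$. A direct computation shows that $(\bar{\mathcal R}+d)(\delta^{-d}e^m)=\delta^{-d-1}\big(me^{m+1}-(m-d)e^m\big)$. Hence
\begin{equation}\label{tele}
G_{m+1}(u)-G_m(u)=-\frac1{m-d}\binom{m-1}{d}\int(\delta\bar{\mathcal R}\chi)\,G\,e(u,\cdot)^m\,d\tau .
\end{equation}
The factor $\delta\bar{\mathcal R}\chi$ is bounded and vanishes on $T_{R-2}$.

Let $T^*=\{su:u\in T_r,\ 0\le s\le1\}$. Since $|1-s\lambda|\ge|1-\lambda|/2$ for $|\lambda|\le1$, we have $|e(u,v)|\le1/2$ for $u\in T^*$ and $v\notin T_{R-2}$. So $T^*\subset T_{R-2}$, and $G_m$ converges locally uniformly on $T^*$. The coefficient of $u^\alpha$ in $G_m$ is
\[
\int\chi G\bar v^\alpha\delta^m d\tau\Big/\int|v^\alpha|^2\delta^m d\tau .
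\]
Up to exponentially small errors, both integrals can be taken over a small ball about $0$. By orthogonality the quotient therefore tends to the corresponding coefficient of $G$. As $T^*$ is connected, $G_m\to G$ on $T^*$.

We have $H(u)=\int_0^1G(su)\,ds$ on $T_r$. Put $PH(u)=\int_0^1G_m(su)\,ds$. With $D=|1-\ip{u,v}|$, we have $\int_0^1|e(su,v)|^4ds\lesssim\delta(v)^4D^{-3}$, and \eqref{vector} gives $|d_ue(su,v)|\lesssim|e(su,v)|\sqrt{\delta(u)/D}$. Summing \eqref{tele} from $m$ onwards, we obtain on $T_r$
\[
|d(H-PH)|+\delta|H-PH|\le\e_m\int_{T_R}|G(v)|\,\frac{\delta(u)^{1/2}\delta(v)^4}{D^{7/2}}\,d\tau(v),\qquad\e_m\to0 .
\]
Lemma \ref{geom}(a), applied to $|G|\delta^{3/2}$, now gives $\|H-PH\|_r\lesssim\e_m\|H\|_R$.

Finally, $\int_0^1(1-s\lambda)^{-m}ds=\sum_n p(n)\lambda^n$ for a polynomial $p$ of degree $m-2$, and $|\sum_n p(n)^2\lambda^n|\lesssim|1-\lambda|^{3-2m}$. Thus
\[
\|PH\|_{H^2_d}^2\le C_m\iint_{T_R\times T_R}|G(v)G(v')|\,\frac{\delta(v)^m\delta(v')^m}{|1-\ip{v,v'}|^{2m-3}}\,d\tau\,d\tau\le C_m'\|H\|_R^2,
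\]
again by Lemma \ref{geom}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
We first show that, for any $R$, each $H\in\X_r$ agrees on $S$ with some $H'\in\X_R$ such that $\|H'\|_R\le C\|H\|_r$. Apply Lemma \ref{weight} with radius $2R$ and $\eta=1/(2d)$. Let $\rho=r/10$, and let $\{a_j\}$ be a maximal $\rho$-separated subset of $T_{R'}$. Take a partition of unity $\{\chi_j\}$ on $T_{R'}$, subordinate to the balls $B(a_j,2\rho)$, with $|d\chi_j|\lesssim1$. Put $H_j=H$ if $a_j\in T_{3\rho}$. Otherwise let $H_j$ be the constant equal to the value of $H$ at a point of $V$ nearest to $a_j$.

Then $G=\sum\chi_jH_j$ equals $H$ on $T_\rho$. Estimate the differences $H_j-H_k$ along the paths in $T_\rho$ given by Lemma \ref{geom}(c). With the sub-mean value inequality this yields
\[
|dG(u)|^2+\delta(u)^2|G(u)|^2\lesssim\int_{T_r\cap B(u,C)}\big(|dH|^2+\delta^2|H|^2\big)\,d\tau .
\]
(Near $a_0$ no paths are needed, since $\delta\asymp1$ there.) The weight $\Theta$ is bounded on the support of $\db G$, so Lemma \ref{glue} with $K=d$ produces $H'$.

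We may therefore assume that $0\in T_r$. Take $R$ from Lemma \ref{runge} and $\e=1/(2C)$. On $S$ we have $H=PH'+(H'-PH')$, where $\|PH'\|_{H^2_d}\lesssim\|H\|_r$ and $\|H'-PH'\|_r\le\frac12\|H\|_r$. Repeat this with the remainder and sum the resulting series.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
\ThmOne*

The factorization in Step 2 below is modelled on the factorization of tent spaces by Cohn and Verbitsky \cite{CV}.

\begin{proof}
Let $a_0\notin V$ and $S=V\cup\{a_0\}$. For small $r$ the indicator function of $B(a_0,r)$ belongs to $\X_r$. By Theorem \ref{tube}, some function in $H^2_d$ vanishes on $V$ but not at $a_0$. Common zero sets of functions in $H^2_d$ are common zero sets of multipliers \cite[Chapter 9]{AM}, so $V$ is a variety.

From now on $S=V$. It suffices to prove that $\M_f\subset\M_g$ implies $\cH_f\subset\cH_g$. Indeed, equal spaces have equal multipliers, and equality of spaces amounts to equivalence of kernels. The isomorphism in Theorem \ref{A} is then implemented by the invertible operator $h\mapsto h\circ\mu$.

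\emph{Step 1: a class of multipliers.} Fix $r_0$ such that the balls $B_I=B(f(z_I),r_0)$ cover $T_1$, and write $o_I(\Phi)=\sup_{B_I}|d\Phi|$. Call a holomorphic function $\Phi$ on $\B_d$ \emph{good} if it is bounded on $\bigcup B_I$ and
\[
\sum_{I\subset J}|I|\,o_I(\Phi)^2\lesssim|J|\qquad\text{for all dyadic arcs }J.
\]
Every $\Phi\in\M_d$ is good. To see this, let $k=\kappa(\cdot,f(z_J))$. Then $\|k\|^2\asymp1/|J|$, and $|k|\asymp1/|J|$ on $B_I$ for $I\subset J$. Now apply \eqref{square} to both terms on the right of $k\,d\Phi=d(\Phi k)-\Phi\,dk$.

For $H\in H^2_d$ and $h=H\circ f$ put
\[
m=1+\sup_I|h(z_I)|1_I+\Big(\sum_Io_I(H)^21_I\Big)^{1/2}.
\]
Then $m\in L^2(\T)$ by Lemma \ref{restr} and the nontangential maximal theorem, and $\sup_{B_I}|H|\lesssim\inf_Im$. If $\Phi$ is good, the dyadic Carleson embedding theorem gives $\Phi H\in\X_1$. Hence $\Phi\circ f\in\M_f$ by Theorem \ref{tube}.

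\emph{Step 2: factorization.} With $H$, $h$ and $m$ as above, let
\[
F(u)=\int_\T\frac{m(\xi)}{1-\ip{u,f(\xi)}}\,\frac{|d\xi|}{2\pi}.
\]
This is the image of $m$ under the adjoint of the restriction map $H^2_d\to L^2(\T)$, so $F\in H^2_d$. Each function $\ip{\cdot,f(\xi)}$ is a contractive multiplier, whence $(F(u)+\overline{F(v)})\kappa(u,v)\ge0$. Thus $(F-1)/(F+1)$ is a contractive multiplier. By von Neumann's inequality, $F^i=e^{i\log F}\in\M_d$. Note that $|F^i|\asymp1$.

On $B_I$ we have $\Re F\gtrsim m_I$, where $m_I$ is the mean of $m$ over $I$. So $H/F$ is bounded on $\bigcup B_I$, and $o_I(H/F)\lesssim o_I(H)/m_I+o_I(F^i)$. By Jensen's inequality,
\[
\sum_{I\subset J}|I|\,\frac{o_I(H)^2}{m_I^2}\le\int_J m^{-2}\sum_Io_I(H)^21_I\,\frac{|d\xi|}{2\pi}\le|J| .
\]
Hence $H/F$ is good. We have written $h=\varphi F_0$ with $\varphi\in\M_f\subset\M_g$ and $F_0=F\circ f\in H^2$.

\emph{Step 3: $F_0\in\cH_g$.} Since $F_0^i\in\M_f\subset\M_g$, we have $F_0^i=\Xi\circ g$ for a multiplier $\Xi$ on the ball containing $g(\D)$. The inclusion $\M_f\subset\M_g$ is bounded, so $d_f\lesssim d_g$. Both $\log F$ and $\Xi$ are Lipschitz with respect to $\beta$. For small $r$ we may therefore define
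\[
\ell(u)=\log F_0(z)-i\operatorname{Log}\frac{\Xi(u)}{\Xi(g(z))},\qquad u\in B(g(z),r).
\]
We have $e^{i\ell}=\Xi$, and two choices of $z$ give values that differ by $O(r)$. So $\ell$ is a well-defined holomorphic function on the $r$-tube around $g(\D)$.

The function $\tilde F=e^\ell$ satisfies $\tilde F\circ g=F_0$. On $B(g(z),r)$ we have $|\tilde F|\asymp|F_0(z)|$ and $|d\tilde F|\lesssim|F_0(z)||d\Xi|$. Moreover $|F_0(z)|\asymp|F_0(z_I)|$ when $z$ is at bounded hyperbolic distance from $z_I$. Since $\Xi$ is good for $g$, the Carleson embedding theorem gives $\|\tilde F\|_r\lesssim\|F_0\|_{H^2}$. By Theorem \ref{tube}, $F_0\in\cH_g$, and so $h\in\cH_g$.
\end{proof}

\section{Finite tests and examples}\label{s3}

We start with a variant of the Fredholm argument of Alpay, Putinar and Vinnikov \cite{APV}; compare also \cite{KMS}. Let $Z\subset\T$ be the preimage of the set of self-crossings of an embedding map $g$. When $Z$ is finite, put $q(z)=\prod_{\xi\in Z}(z-\xi)$.

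\begin{lem}\label{cond}
Suppose that $Z$ is finite and $M\ge1$. Suppose that for each $\xi\in Z$ there is a polynomial $P_\xi$ such that $(P_\xi\circ g)/q^M$ is continuous on $\overline\D$, nonzero at $\xi$, and zero on $Z\setminus\{\xi\}$. Then $q^MH^2=\sum_P(P\circ g)\cH_g$ for a finite family of polynomials $P$ vanishing on $g(Z)$.
\end{lem}
\begin{proof}
Add to the $P_\xi$ the polynomial $P_0=\prod_{p\in g(Z)}(1-\ip{u,p})^{M+1}$, and put $b_j=(P_j\circ g)/q^M$. Then $b_0$ vanishes exactly on $Z$. We must show that $\mathcal K=\sum b_j\cH_g$ equals $H^2$.

Let $J:\cH_g\to L^2(\T)$ be the inclusion and $P_+$ the Riesz projection. The operator $E=JJ^*-P_+M_{1/A_g}$ has the kernel
\[
\kappa^g(z,\xi)-\frac1{A_g(\xi)(1-z\bar\xi)} .
\]
By \eqref{taylor}, this kernel is bounded away from the pairs $(\zeta,\xi)$ with $\zeta\ne\xi$ and $g(\zeta)=g(\xi)$. Each $b_j$ is a uniform limit of continuous functions whose supports contain at most one point of $Z$. Hence $M_{b_j}EM_{b_j}^*$ is compact. On $H^2$, the operator $\sum M_{b_j}JJ^*M_{b_j}^*$ is therefore a compact perturbation of the Toeplitz operator with the positive continuous symbol $\sum|b_j|^2/A_g$. Its range lies in $\mathcal K$, so $\mathcal K$ is closed and of finite codimension.

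Suppose $\mathcal K\ne H^2$. The coordinates $g_i$ act as commuting operators on $H^2/\mathcal K$. So for some $\lambda\in\C^d$ a nonzero bounded functional annihilates $\mathcal K$ and all the spaces $(g_i-\lambda_i)H^2$. It then annihilates $\vartheta H^2$, where $\vartheta$ is the greatest common inner divisor of the $g_i-\lambda_i$. We have $|\vartheta|\gtrsim|g-\lambda|$, and $g-\lambda$ has finitely many zeros in $\overline\D$, all simple and at most one in $\D$. So $\vartheta$ has no singular factor and must be a single Blaschke factor. The functional is thus a multiple of a point evaluation in $\D$. This contradicts $b_0\in\mathcal K$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\ThmTwo*

We need two lemmas.

\begin{lem}\label{interp}
Let $G$ be holomorphic and bounded by $1$ on $\{w\in\C^k:|w|<2a\}$. On any set of $n\le N$ points with $|w|\le a$, the function $G$ agrees with a polynomial in $w/a$ of degree less than $n$ whose coefficients are bounded by $C(k,N)$.
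\end{lem}
\begin{proof}
Scale so that $a=1$. For one of the points $e$, write $G=G(e)+\sum(w_i-e_i)G_i$ with $G_i(w)=\int_0^1\partial_iG(e+s(w-e))\,ds$. Apply induction to the $G_i$ and the remaining points, shrinking the outer ball slightly at each step.
\end{proof}

\begin{lem}\label{div}
Let $\mathbf A(x)$ be a matrix function that is holomorphic near $0\in\C$ and surjective for $x\ne0$. Put $|c|_x^2=\sum|c_\nu|^2(\Re x)^{k_\nu}$, where $k_\nu\ge0$. Let $b$ be holomorphic on a half-disc $D^+=\{|x|<\rho,\ \Re x>0\}$, and let $\eta\in L^2(D^+)$. Suppose that for each $x$ the equation $\mathbf A(x)c=b(x)$ has a solution with $|c|_x\le\eta(x)$. Then on a smaller half-disc it has a holomorphic solution with $\int|c(x)|_x^2\,dA<\infty$.
\end{lem}
\begin{proof}
Shrink $D^+$ so that every nonzero maximal minor of $\mathbf A$ is comparable in modulus to a power of $|x|$. For $y\in D^+$ choose, measurably, a set $J$ of columns that maximizes $|\det\mathbf A_J(y)|\prod_{\nu\in J}(\Re y)^{-k_\nu/2}$. Let $\mathbf B_y(x)$ be the right inverse of $\mathbf A(x)$ that uses these columns, and put $\Pi_y(x)=\mathbf B_y(x)\mathbf A(x)$. By Cramer's rule there is an integer $n$ such that
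\[
|\Pi_y(x)c|_y\lesssim\big(|x/y|+|y/x|\big)^n|c|_y .
\]
In particular, $|\mathbf B_y(x)b(x)|_x\lesssim\eta(x)$ for $|x-y|\le\frac12\Re y$. Patch these local solutions by a Whitney partition of unity. We get a smooth solution $c$ with $|c|_x+\Re x\,|\db c|_x\lesssim\eta$ and $\mathbf A\,\db c=0$, where $\db=\partial/\partial\bar x$. Put
\[
U(x)=\frac1\pi\int_{D^+}\frac{(I-\Pi_y(x))\,\db c(y)}{x-y}\Big(\frac xy\Big)^n\Big(\frac{2\Re y}{x+\bar y}\Big)^m dA(y).
\]
Both $|x/y|$ and $\Re x/\Re y$ are $O(|x+\bar y|/\Re y)$. So for large $m$,
\[
|U(x)|_x\lesssim\int_{D^+}\frac{\eta(y)\,dA(y)}{|x-y||x+\bar y|}.
\]
The right side is in $L^2$, by Schur's test with $(\Re y)^{-1/2}$. Since $\mathbf AU=0$ and $\db U=\db c$, the function $c-U$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The matrix condition is necessary by Theorem \ref{t1}. For a function $a$ on a finite set $E\subset\D$, let $\|a\|_{f,E}$ be the least norm of an extension of $a$ in $\M_f$. By the Pick property this is the norm of multiplication by $a$ on $\cH_f|_E$. So the matrix condition implies
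\begin{equation}\label{pick}
\|a\|_{f,E}\asymp\|a\|_{g,E}\qquad\text{whenever $|E|\le N$ and $a$ has a zero in $E$.}
\end{equation}
For two-point sets, \eqref{pick} says exactly that $d_f\asymp d_g$. By symmetry it remains to deduce $\cH_f\subset\cH_g$ from \eqref{pick}.

Fix a small $\e>0$ and define
\[
\Delta h(z)=\sup\big\{\|h-h(z)\|_{g,E}:\ z\in E,\ |E|\le N,\ d_g(z,\cdot)\le\e\text{ on }E\big\}.
\]
Automorphisms of the ball act isometrically on $\M_d$. Moving $g(z)$ to the origin and applying Lemma \ref{interp}, we get
\begin{equation}\label{Dg}
\Delta(G\circ g)(z)\lesssim\sup_{B(g(z),1)}|dG|
\end{equation}
for holomorphic $G$. Now fix $h=H\circ f$ with $H\in H^2_d$. The same argument for $f$, together with \eqref{pick}, gives $\Delta h(z)\lesssim\sup_{B(f(z),1)}|dH|$. Let $o(z)$ be the supremum of $\Delta h$ over the hyperbolic disc of radius $1$ about $z$. By \eqref{square},
\begin{equation}\label{Dh}
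\sum_j(1-|z_j|)\,o(z_j)^2<\infty\qquad\text{for every hyperbolically separated sequence }(z_j).
\end{equation}
We show that this forces $h\in\cH_g$.

\smallskip
\emph{Case 1: $g$ takes values in $\B_2$.} We apply Section \ref{s2} to $S=W=g(\D)$, with $K=1+1/(2N)$ and $K(1-\eta)>1$. For $z_0$ near $\T$ use the coordinates \eqref{scale}, and let $Q=\{|x|<a,\ |w|<a\}$. Here $a$ is fixed, and so small that $4Q$ lies in the ball and has pseudohyperbolic diameter less than $\e$.

If $g(z_1)\in Q$, then $|g(z_1)-g(z_0)|\lesssim\sqrt t$. Expanding $g$ at $z_1$ as in Lemma \ref{weight}, we see that $g(z_1)$ lies on a graph $w=\gamma_i(x)$, $|x|<a$, which is contained in $W\cap2Q$ and has $\gamma_i'=o(1)$. The function $\ip{g,g(z_0)}$ is injective within a fixed Euclidean distance of $z_1$. So distinct graphs are disjoint, and their parameters are a fixed distance apart. For $z_0$ close enough to $\T$ there are at most $N$ graphs; otherwise, passing to a limit would give a point with $N+1$ preimages.

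Each graph carries at most one foot of a given $u=(x,w)\in\frac12Q$, and for this foot $e^\sigma\gtrsim|w-\gamma_i(x)|^2$. The feet whose images lie outside $Q$ have $\sigma\ge-C$. Hence
\begin{equation}\label{lower}
e^{\Theta}\gtrsim\prod_i|w-\gamma_i(x)|^2\qquad\text{on }\tfrac12Q .
\end{equation}
Let $H_{z_0}(x,\cdot)$ be the Lagrange polynomial that interpolates $h\circ g^{-1}$ at the points $(x,\gamma_i(x))$. It is holomorphic on $Q$. Apply Lemma \ref{interp} on each slice to the multiplier in the definition of $\Delta h$. By uniqueness of the Lagrange polynomial, $|H_{z_0}-h(z_0)|\lesssim o(z_0)$ on $Q$.

Take $\rho$ much smaller than $a$ and a maximal $\rho$-separated set $\{g(z_j)\}$ in $W$. Take a partition of unity $\{\chi_j\}$ on $T_\rho$, subordinate to the balls $B(g(z_j),3\rho)$, with $|d\chi_j|\lesssim1$. Put $G=\sum\chi_jH_{z_j}$. For the finitely many $z_j$ that are not near $\T$, let $H_{z_j}$ be any holomorphic extension of $h\circ g^{-1}$ from the submanifold $W$. By Lemma \ref{weight}(c), these indices contribute a finite amount to the integral $\mathcal E$ of Lemma \ref{glue}.

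If two of the other balls meet, then $H_{z_j}-H_{z_k}$ is holomorphic on $\frac12Q_j$ and vanishes on $W$. So it is $O(o(z_j)+o(z_k))$ there. By the Schwarz lemma in $w$,
\[
|H_{z_j}-H_{z_k}|\lesssim\big(o(z_j)+o(z_k)\big)\prod_i|w-\gamma_i(x)|\qquad\text{on }\tfrac14Q_j .
\]
Let $o_j$ be the sum of the $o(z_k)$ over the balls that meet the $j$th ball. On that ball, \eqref{lower} gives
\[
|dG|^2+|\db G|^2e^{-K\Theta}\lesssim o_j^2\prod_i|w-\gamma_i(x)|^{-1/N}.
\]
By H\"older's inequality, the integral of the product over $Q_j$ is uniformly bounded. Also $|G|^2\lesssim1/\delta$. So \eqref{Dh} gives $\mathcal E<\infty$, once $c$ is so large that $\Omega_c\subset T_\rho$. Lemma \ref{glue} and Theorem \ref{tube} show that $h\in\cH_g$.

\smallskip
\emph{Case 2: $g$ is holomorphic near $\overline\D$.} The germs of the curve at two distinct points of $\T$ cannot coincide, because $g$ is injective on $\D$ and $|g|>1$ just outside $\overline\D$. Hence $Z$ is finite.

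At a self-crossing $p$, the branches are distinct graphs over the coordinate $1-\ip{u,p}$. A suitable product of their defining functions vanishes identically on all branches but a chosen one. Multiplying by a power of $1-\ip{u,p}$, we make its order on that branch any prescribed large $M$. Take a polynomial with the same $M$-jet at $p$ and with zero $M$-jets at the other self-crossings. These polynomials satisfy the hypothesis of Lemma \ref{cond}, so
\begin{equation}\label{qM}
q^MH^2\subset\cH_g .
\end{equation}

We may assume that $d$ is even. Then $H^2_d$ consists of the holomorphic functions in the Sobolev space $W^{d/2,2}(\B_d)$; see \cite{Har23}. Call $G$ a \emph{local function at $p$} if it is holomorphic and of class $W^{d/2,2}$ on the part of the ball near $p$. By Kohn's regularity theory \cite{FK}, the Bergman projection $P_B$ preserves $W^{d/2,2}$, and $\psi-P_B\psi$ is smooth up to the boundary wherever $\db\psi$ is. Take $\psi=\chi G$ with a cutoff $\chi$. We find that, near $p$,
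\begin{equation}\label{split}
G=G'+G'',\qquad G'\in H^2_d,\quad G''\text{ holomorphic and smooth up to the boundary.}
\end{equation}

We claim that for each self-crossing $p$ there is a local function $G$ with $h=G\circ g$ near $g^{-1}(p)$. This will finish the proof. Indeed, replacing $G''$ by a Taylor polynomial gives $G_p\in H^2_d$ with $h-G_p\circ g=O(|q|^M)$ near $g^{-1}(p)$. Choose polynomials $Q_p$ that equal $1$ to order $M$ at $p$ and vanish to order $M$ at the other self-crossings. Then $h-\sum_p(Q_pG_p)\circ g\in q^MH^2$, and \eqref{qM} applies.

To prove the claim, let $g^{-1}(p)=\{\xi_1,\dots,\xi_n\}$, where $n\le N$. Suppose that a local function $G$ has been found for which $\tilde h=h-G\circ g$ vanishes near $\xi_1,\dots,\xi_{j-1}$. We construct a local function that vanishes on the first $j-1$ branches and equals $\tilde h$ on the $j$th. By \eqref{split}, near $\xi_j$ the function $\tilde h$ is the sum of an $H^2$ function and a smooth one. By \eqref{square} and \eqref{Dg}--\eqref{Dh}, $\Delta\tilde h$ has a majorant in $L^2\big(dA/(1-|z|)\big)$ there.

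We use coordinates given by the Segre hyperplanes of the $j$th branch. Put $\gamma(x)=g\big(\xi_j\frac{1-x}{1+x}\big)$. By reflection, $\ip{\gamma(x),\gamma(-\bar x)}=1$. Since $A_g(\xi_j)\ne0$, the equation $\ip{u,\gamma(-\bar x)}=1$ defines a holomorphic function $x=x(u)$ near $p$. Let $w$ be the component of $v=u-\gamma(x)$ orthogonal to $p$. Then $(x,w)$ are holomorphic coordinates near $p$. The $j$th branch is $w=0$, and the others are distinct graphs $w=\phi_i(x)$ with $\phi_i(0)=0$.

Put $t=\Re x$. Since $v\perp\gamma(-\bar x)$, we have $|v|\asymp|w|$ and $\ip{v,\gamma(x)}=O(|t||w|)$. Therefore
\[
\delta(u)=\delta(\gamma(x))-|v|^2+O(|t||w|),\qquad \delta(\gamma(x))/t\asymp1 .
\]
So near $p$ the ball lies in $\{|w|^2<Ct\}$. For a small fixed $a$, the slice $\{|w|<2a\sqrt t\}$ over $x$ lies in the ball, within pseudohyperbolic distance $\e$ of $\gamma(x)$.

Regard $\tilde h$ and $\Delta\tilde h$ on the $j$th branch as functions of $x$, and fix $x$. Call an index $i<j$ \emph{near} if $|\phi_i(x)|\le a\sqrt t$, and \emph{far} otherwise. Lemma \ref{interp} gives a polynomial $P(w)$ with $P(0)=0$ and $P(\phi_i(x))=-\tilde h(x)$ for all near $i$. Its degree is at most the number of near indices, and its coefficients in $w/\sqrt t$ are $O(\Delta\tilde h(x))$. The polynomial
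\[
\big(\tilde h(x)+P(w)\big)\prod_{i\text{ far}}\Big(1-\frac{\ip{w,\phi_i(x)}}{|\phi_i(x)|^2}\Big)=\tilde h(x)+\sum_{0<|\alpha|<j}c_\alpha w^\alpha
\]
vanishes at $\phi_i(x)$ for every $i<j$, and
\[
\sum_\alpha|c_\alpha|^2t^{|\alpha|-1}\lesssim\frac{\Delta\tilde h(x)^2}{t}+\sum_{i\text{ far}}\frac{|\tilde h(x)|^2}{|\phi_i(x)|^2}.
\]
The right side has an integrable majorant on a small half-disc. For the last terms, note that $|\phi_i(x)|\asymp|x|^k$ with $k\ge1$. Where $i$ is far we thus have $t\lesssim|\phi_i(x)|^2\asymp|\operatorname{Im}x|^{2k}$, and the maximal theorem for $H^2$ applies.

The matrix $(\phi_i(x)^\alpha)_{i<j,\,0<|\alpha|<j}$ is surjective for small $x\ne0$, because the points $0,\phi_1(x),\dots,\phi_{j-1}(x)$ are distinct. By Lemma \ref{div} there are holomorphic $c_\alpha$ with $\int|c_\alpha|^2t^{|\alpha|-1}dA<\infty$ such that
\[
G_j=\sum_{|\alpha|<j}c_\alpha(x)w^\alpha,\qquad c_0=\tilde h,
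\]
vanishes on the first $j-1$ branches. (For $j=1$ simply take $G_1=\tilde h(x)$.)

It remains to check that $G_j$ is a local function. Let $l+|\nu|\le d/2$. The integral of $|\partial_x^l\partial_w^\nu(c_\alpha w^\alpha)|^2$ over $|w|^2<Ct$ is at most a constant times
\[
|c_\alpha^{(l)}|^2\,t^{|\alpha|-|\nu|+d-1}.
\]
The exponent is at least $\max(0,|\alpha|+2l-1)$. So this expression is integrable in $x$ near $0$, by Cauchy's estimates if $\alpha\ne0$ and by the Littlewood--Paley inequality if $\alpha=0$. Replacing $G$ by $G+G_j$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\ThmThree*
\begin{proof}
By Theorem \ref{B} and symmetry, it suffices to deduce $\cH_f\subset\cH_g$ from \eqref{mir}. The common set $Z$ is finite, because a limit of distinct crossing pairs would have parallel tangents. Transversality lets us apply Lemma \ref{cond} with $M=1$. For every self-crossing $p'$ of $g$ we get
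\begin{equation}\label{q}
qH^2\subset\sum_i(g_i-p'_i)\cH_g\subset\cH_g .
\end{equation}
(If $Z$ is empty, the lemma already gives $\cH_g=H^2$.) In particular $qH^\infty\subset\M_g$. Subtracting a polynomial in $g$, we obtain
\begin{equation}\label{lip}
\begin{gathered}
\varphi\in\M_g\text{ whenever }\varphi\in H^\infty\text{ and }\varphi(z)=c_\xi+O(|z-\xi|)\text{ for all }\xi\in Z,\\
\text{with constants $c_\xi$ that depend only on $g(\xi)$.}
\end{gathered}
\end{equation}

Fix a self-crossing $p$ of $f$, and let $Z_p=f^{-1}(p)$ and $\{p'\}=g(Z_p)$. Let $c$ be the constant value of $A_g/A_f$ on $Z_p$. Put
\[
X=\frac1{1-\ip{f,p}},\qquad Y=\frac c{1-\ip{g,p'}},\qquad K_X(z,z')=\frac{X(z)\overline{X(z')}}{X(z)+\overline{X(z')}} .
\]
The real parts of $X$ and $Y$ are bounded below by a positive constant. By \eqref{taylor}, $X-Y\in H^\infty$ and $|X|\asymp|Y|\asymp1/\operatorname{dist}(z,Z_p)$. The identity
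\[
1-\ip{u,v}=(1-\ip{u,p})+(1-\ip{p,v})-\ip{u-p,v-p}
\]
gives
\begin{equation}\label{id}
\kappa^f=K_X+K_X\,\ip{f(z)-p,f(z')-p}\,\kappa^f .
\end{equation}
The same formula holds for $g$, with $p'$ and $K_Y/c$.

Let $k_0$ be the Szeg\H{o} kernel, and let $\cZ$ be the space with the kernel
\[
\frac{k_0(z,z')}{X(z)+\overline{X(z')}}=\int_0^\infty e^{-sX(z)}\,k_0(z,z')\,\overline{e^{-sX(z')}}\,ds .
\]
Every $H^\infty$ function multiplies $\cZ$. Since $\|e^{-X}\|_\infty<1$, restricting the integral to $[0,1]$ gives an equivalent kernel. As $X-Y$ is bounded, $Y$ defines the same space $\cZ$. The space of the second kernel in \eqref{id} lies in $\cZ$, because $X(f-p)$ is bounded and $\kappa^f\lesssim k_0$. On the other hand, \eqref{q} and the formula \eqref{id} for $g$ give $qY\cZ\subset\cH_g$.

The space with kernel $K_X$ consists of the functions
\[
L_Xa=X\int_0^\infty a(s)e^{-sX}ds,\qquad a\in L^2(0,\infty).
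\]
Multiply the inequality $K_X\lesssim k_0$ by the positive kernel $(X(z)+\overline{X(z')})^{-1}$. This gives $\|L_Xa\|_\cZ^2\lesssim\int|a|^2\,ds/s$, and the same holds for $L_Y$. Hence $L_Xa\in\cZ$ if $a$ is supported in $[1,\infty)$. If $a$ is supported in $[0,1]$, then
\[
L_Xa=\frac XY\sum_{m\ge0}\frac{(Y-X)^m}{m!}\,L_Y(s^ma).
\]
Here $L_Ya\in\cH_g$, and the terms with $m\ge1$ converge in $\cZ$. Altogether,
\[
\cH_f\subset(X/Y)\cH_g+\cZ .
\]

Let $\varphi_p$ be a polynomial in $z$ equal to $1$ on $Z_p$ and to $0$ on $Z\setminus Z_p$. Then $\varphi_pX/Y\in\M_g$ by \eqref{lip}, and $\varphi_p\in qYH^\infty$. So $\varphi_p\cH_f\subset\cH_g$. Finally, $1-\sum_p\varphi_p$ is divisible by $q$, and \eqref{q} gives $\cH_f\subset\cH_g$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
\ThmFour*
\begin{proof}
Let $v:\overline\D\to\C^k$ be holomorphic in $\D$, small in $C^3(\overline\D)$, and zero only at $1$. Let $\phi(\lambda)/\lambda$ be the outer function with modulus $\sqrt{1-|v|^2}$ on $\T$ that is positive at $0$. Then $\phi$ is $C^2$-close to the identity, and
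\[
f_v(z)=\big(\phi(z^2),\,zv(z^2)\big)
\]
is an embedding map whose only self-crossing is the double point $f_v(1)=f_v(-1)$. Its kernel is invariant under $z\mapsto-z$, and $A_{f_v}(1)=A_{f_v}(-1)$. By Theorems \ref{A} and \ref{B}, an isomorphism between two algebras of this family comes from an automorphism $\mu$ that preserves $\{\pm1\}$ and has $|\mu'(1)|=|\mu'(-1)|$. Then $\mu(z)=\pm z$. So two such algebras are isomorphic only if they are equal. The formula for $\cosh\beta$ gives
\begin{equation}\label{opp}
d_{f_v}(z,-z)\asymp\min\big\{1,\ |zv(z^2)|/\sqrt{1-|z|}\big\}.
\end{equation}

(a) Take $v=\e_s(1-\lambda)^s$ with $s\ge3$ and small $\e_s>0$. Then $d_{f_v}(r,-r)\asymp(1-r)^{s-1/2}$ as $r\to1$. Equal algebras have comparable metrics, so different $s$ give non-isomorphic algebras.

(b) Let $\varrho$ be the pseudohyperbolic distance of $\D$, and write $f=f_v$. We claim that
\begin{equation}\label{metric}
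d_f(z,z')\asymp\min\big\{\varrho(z,z'),\ \varrho(-z,z')+d_f(z,-z)\big\}.
\end{equation}
The upper bound follows from the Schwarz lemma and the triangle inequality. For the lower bound we use the identity
\[
|1-\ip{u',u}|^2\tanh^2\beta(u,u')=\delta(u)|u'-u|^2+|\ip{u'-u,u}|^2 .
\]
It shows that $d_f(z,z')\gtrsim\min\{1,|f(z)-f(z')|/\sqrt{1-|z|}\}$. Together with \eqref{local}, it also shows that $d_f\asymp\varrho$ when $|z-z'|\le\e_0$. If $|z-z'|>\e_0$, then
\[
|f(z)-f(z')|\gtrsim|z^2-z'^2|\gtrsim|z+z'|\gtrsim|f(-z)-f(z')| .
\]
Hence $|f(z)-f(-z)|\lesssim|f(z)-f(z')|$, and so $d_f(z,-z)\lesssim d_f(z,z')$ by \eqref{opp}. If also $|z+z'|>\e_0$, then $d_f(z,z')\gtrsim1$. Otherwise $\varrho(-z,z')\asymp d_f(-z,z')\lesssim d_f(z,z')$ by the triangle inequality. This proves \eqref{metric}.

Let $a$ and $b$ be the Blaschke products with zeros $a_n=1-2^{-n}$ and $a_n+e^{-4^n}$, $n\ge1$, respectively. Put $E(\lambda)=\exp(-(1-\lambda)^{-1/2})$ and
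\[
v=\e E\cdot(a^2,\ b^2),\qquad\tilde v=\e E\cdot(a^2+ab,\ b^2).
\]
The derivatives of $a$ and $b$ grow at most like powers of $1/|1-\lambda|$, so $v,\tilde v\in C^\infty(\overline\D)$. Since $|v|\asymp|\tilde v|$, formulas \eqref{opp} and \eqref{metric} give $d_{f_v}\asymp d_{f_{\tilde v}}$.

Suppose the two algebras are equal. Then $z\tilde v_1(z^2)=\Phi(f_v(z))$ for some $\Phi\in H^\infty(\B_3)$. Integrating $d\Phi$ along the segment from $f_v(-z)$ to $f_v(z)$, we get
\[
a^2+ab=c_1a^2+c_2b^2,
\]
where the $c_i$ are holomorphic in $\lambda=z^2$ and are $O((1-|\lambda|)^{-1})$. Evaluation at $a_n$ gives $c_2(a_n)=0$, and differentiation then gives $a'(a_n)=c_2'(a_n)b(a_n)$. The sequence $(a_n)$ is interpolating, so $|a'(a_n)|\asymp2^n$. But the right side is $O(8^ne^{-4^n})$, a contradiction.

(c) Let $Z$ be the set of cube roots of unity. For $0<s<1$ define a finite Blaschke product $B_s$ by
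\[
\frac{1+B_s(z)}{1-B_s(z)}=s\,\frac{1+z}{1-z}+\sum_{\xi\in Z\setminus\{1\}}\frac{\xi+z}{\xi-z},
\]
and put
\[
f_s(z)=\Big(\frac{1+z^3}{2}B_s(z),\ \frac{1-z^3}{\sqrt8},\ \frac{z(1-z^3)}{\sqrt8}\Big).
\]
We have $|f_s|=1$ on $\T$, and the last two coordinates recover $z$ off $Z$. So $f_s$ is a rational embedding map whose only self-crossing is $(1,0,0)$, with preimage $Z$. For $\xi\in Z$,
\[
\xi f_s'(\xi)=\Big(A_{f_s}(\xi),\ -\frac3{\sqrt8},\ -\frac{3\xi}{\sqrt8}\Big),
\]
where $A_{f_s}(1)=\frac32+\frac1s$ and $A_{f_s}=\frac52$ at the other two points. A nonconstant real function on $Z$ is not a linear combination of $1$ and $\xi$, so $f_s$ is transverse.

By \eqref{lip}, the coordinates of $f_{s'}$ belong to $\M_{f_s}$ for all $s,s'$. Thus $f_{s'}\circ f_s^{-1}$ is a multiplier biholomorphism. If $\M_{f_s}\cong\M_{f_{s'}}$, then the automorphism in Theorem \ref{A} permutes $Z$, and hence is a rotation. By Theorem \ref{B}, the ratio of the largest to the smallest value of $A$ on $Z$ is the same for both maps. Therefore $s=s'$.
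\end{proof}

\end{document}
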